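\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak{sl}_2}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

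\title[\texorpdfstring{$\delta$}{delta}-Derivations with Values in Arbitrary Modules]
{A Short Proof of the Classification of
\texorpdfstring{$\delta$}{delta}-Derivations of Simple Lie Algebras
with Values in Arbitrary Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof of the classification, due to Jiang, Liu
and Pei, of the \(\delta\)-derivations from a finite-dimensional complex
simple Lie algebra to an arbitrary module, where \(\delta\ne0,1\). In rank at
least two, it comes down to two substitutions in a consequence of the Jacobi
identity. For \(\mathfrak{sl}_2\), a single formula turns Casimir eigenvectors
into derivations and decides nonvanishing for all \(\delta\) at once. For
simple coefficient modules, the same formula gives the socle of the
derivation module without translation functors.
\end{abstract}
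\maketitle

\section{Introduction}

The study of \(\delta\)-derivations of a Lie algebra into itself goes back to
Hopkins \cite{Hopkins96} for \(\delta=-1\) and to Filippov
\cite{Filippov98,Filippov99} for general \(\delta\); see also
\cite{LL00,Zus10}. For semisimple Lie algebras, finite-dimensional
coefficient modules were handled by Zohrabi and Zusmanovich \cite{ZZ21}, who
asked about infinite-dimensional ones. Jiang, Liu and Pei \cite{JLP26}
recently answered this question for simple Lie algebras. We give simpler
proofs of their two main theorems.

Let \(\Der_\delta(\g,M)\) be the space of \(\delta\)-derivations from a Lie
algebra \(\g\) to a \(\g\)-module \(M\) (Definition~\ref{def:derivation}).
In the whole paper, the ground field is \(\C\), the parameter \(\delta\) lies
in \(\C\setminus\{0,1\}\), and no finiteness or weight condition is placed on
modules. The first theorem covers every simple Lie algebra of finite
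dimension other than \(\s\).

\begin{maintheorem}[{\cite[Theorem~2.7]{JLP26}}]\label{thm:A}
Suppose that \(\g\) is simple, finite-dimensional, and of rank at least two.
For every \(\g\)-module \(M\),
\[
\Der_{\frac12}(\g,M)=\Hom_\g(\g,M),\qquad
\Der_\delta(\g,M)=0\quad\text{if }\delta\ne\tfrac12,
\]
and \(\g\) acts trivially on these spaces under \eqref{eq:action}. For simple
\(M\), a nonzero \(\delta\)-derivation exists if and only if
\(\delta=\frac12\) and \(M\cong\g\), and then any module isomorphism
\(\g\to M\) spans \(\Der_{\frac12}(\g,M)\).
\end{maintheorem}

The main point is that a \(\delta\)-derivation \(D\) satisfies
\(xD(y)+yD(x)=0\). In \cite{JLP26}, this expression is shown to be a
commutative \(2\)-cocycle. The vanishing of such cocycles, known from
\cite{DB09,DZ10}, is then reproved on every pair of weight spaces, by
splitting each root into two roots and letting \(\g\) act on the space of
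cocycles. We observe that only weight zero is needed. The map
\(x\mapsto xD(x)\) is polynomial, so it is enough to show that it vanishes on
each Cartan subalgebra, and this takes two substitutions
(Proposition~\ref{prop:skew}).

For the second theorem, let \(V(n)\) be the \((n+1)\)-dimensional simple
\(\s\)-module, and let \(\Omega\) be the Casimir element with eigenvalue
\(n(n+2)\) on \(V(n)\). The kernel of \(\Omega-a\) on an \(\s\)-module \(X\)
is denoted by \(X^{(a)}\). Put \(c_\delta=4(1-\delta)/\delta^2\).

\begin{maintheorem}[{\cite[Theorem~3.3 and Corollary~3.4]{JLP26}}]\label{thm:B}
The following hold for every \(\s\)-module \(M\).
\begin{enumerate}
\item As \(\s\)-modules, and naturally in \(M\),
\[
\Der_\delta(\s,M)\cong
\bigl(V(2)\otimes M^{(c_\delta)}\bigr)^{((1-2\delta)c_\delta)},
\]
with \(\s\) acting diagonally on the tensor product.
\item The space \(\Der_\delta(\s,M)\) vanishes exactly when either
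\(M^{(c_\delta)}=0\), or \(\delta=\frac23\) and \(M^{(c_\delta)}\) is a direct
sum of copies of \(V(1)\).
\item Suppose that \(M\) is simple and that \(\Omega\) acts on it by
\(\kappa\). Then \(\Der_\delta(\s,M)\ne0\) if and only if
\(\kappa\delta^2+4\delta-4=0\), with the single exception that the space is
zero for \(M\cong V(1)\) and \(\delta=\frac23\).
\end{enumerate}
\end{maintheorem}

The proof in \cite{JLP26} rests on a cubic identity for a \(3\times3\) matrix
over \(U(\s)\). Part (ii) then requires three arguments: the partial trace of
a spectral projection for generic \(\delta\), an analysis of its entries at
\(\delta=\frac23\), and a nilpotent replacement at \(\delta=2\). We use no
matrices, projections or traces. Part (i) is checked on the element \(h\) of a
standard basis alone (Lemma~\ref{lem:casimir}). For part (ii), we write down a
derivation \(D_m\) for each \(m\in M^{(c_\delta)}\)
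(Lemma~\ref{lem:formula}). If all the \(D_m\) vanish, then
\(M^{(c_\delta)}\) is a weight module with at most two weights, which leads
directly to the exception in (ii).

Theorem~\ref{thm:A} is proved in Section~\ref{sec:higher} and
Theorem~\ref{thm:B} in Section~\ref{sec:rank-one}. The proofs assume only
textbook facts, and the remarks after them record what is borrowed from
earlier work. Section~\ref{sec:simple} is not needed for either theorem. There
the maps \(D_m\) are used to recover the simplicity and socle statements that
\cite{JLP26} obtains from translation functors.

\section{The higher rank case}\label{sec:higher}

\begin{definition}\label{def:derivation}
Given a Lie algebra \(\g\) and a \(\g\)-module \(M\), the space
\(\Der_\delta(\g,M)\) of \(\delta\)-derivations consists of the linear maps
\(D:\g\to M\) with
\begin{equation}\label{eq:definition}
D([x,y])=\delta\bigl(xD(y)-yD(x)\bigr)\qquad(x,y\in\g).
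\end{equation}
\end{definition}

We regard it as a subspace of the \(\g\)-module \(\Hom_\C(\g,M)\), where
\begin{equation}\label{eq:action}
(z\cdot D)(x)=zD(x)-D([z,x]).
\end{equation}

\begin{lemma}[{\cite[Lemma~2.3]{JLP26}}]\label{lem:cyclic}
If \(D\in\Der_\delta(\g,M)\) and \(x,y,z\in\g\), then
\begin{equation}\label{eq:cyclic}
[x,y]D(z)+[y,z]D(x)+[z,x]D(y)=0.
\end{equation}
\end{lemma}
\begin{proof}
Two applications of \eqref{eq:definition} give
\[
D([[x,y],z])=\delta[x,y]D(z)-\delta^2\bigl(zxD(y)-zyD(x)\bigr).
\]
Sum over the cyclic permutations of \(x,y,z\). The left side becomes zero, and
the right side becomes \(\delta-\delta^2\ne0\) times the sum in
\eqref{eq:cyclic}.
\end{proof}

For the rest of this section, \(\g\) is as in Theorem~\ref{thm:A}, with
Killing form \((\ ,\ )\). We recall some standard facts
\cite[\S\S8--10, 14.1]{Humphreys72}. The root system \(R\) of a Cartan
subalgebra \(\h\) is irreducible. Choose root vectors \(e_\alpha\) with
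\((e_\alpha,e_{-\alpha})=1\). Then the elements
\(t_\alpha=[e_\alpha,e_{-\alpha}]\) span \(\h\), one has
\([t_\beta,e_\alpha]=(\alpha,\beta)e_\alpha\), and \([e_\alpha,e_\beta]\ne0\)
whenever \(\alpha+\beta\in R\). Finally, the regular elements of \(\g\) are
dense, and each lies in a Cartan subalgebra \cite[Chapter~III]{Serre87}.

\begin{proposition}\label{prop:skew}
If \(D\in\Der_\delta(\g,M)\), then \(xD(x)=0\) for all \(x\in\g\).
\end{proposition}
\begin{proof}
The map \(x\mapsto xD(x)\) is polynomial and takes values in a
finite-dimensional subspace of \(M\). By density, it suffices to show that it
vanishes on an arbitrary Cartan subalgebra \(\h\). Put
\[
m_\alpha=e_\alpha D(e_{-\alpha})+e_{-\alpha}D(e_\alpha)\qquad(\alpha\in R).
\]
Substituting \((e_\alpha,e_{-\alpha},t_\beta)\) in \eqref{eq:cyclic} gives
\begin{equation}\label{eq:cartan}
t_\alpha D(t_\beta)=-(\alpha,\beta)m_\alpha.
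\end{equation}
The left side is symmetric in \(\alpha,\beta\) by \eqref{eq:definition},
because \([t_\alpha,t_\beta]=0\). So \(m_\alpha=m_\beta\) whenever
\((\alpha,\beta)\ne0\). Since \(R\) is irreducible, all the \(m_\alpha\) are
equal.

As the rank is at least two, there are roots with \(\alpha+\beta+\gamma=0\):
take two adjacent simple roots for \(\alpha,\beta\). We have
\([e_\alpha,e_\beta]=ne_{-\gamma}\), where
\(n=([e_\alpha,e_\beta],e_\gamma)\) is nonzero and is unchanged by cyclic
permutations of \(\alpha,\beta,\gamma\). Substituting
\((e_\alpha,e_\beta,e_\gamma)\) in \eqref{eq:cyclic} therefore gives
\[
e_{-\alpha}D(e_\alpha)+e_{-\beta}D(e_\beta)+e_{-\gamma}D(e_\gamma)=0.
\]
Adding the same relation for \(-\alpha,-\beta,-\gamma\), we get
\(m_\alpha+m_\beta+m_\gamma=0\). Hence all the \(m_\alpha\) are zero, and
\(\h D(\h)=0\) by \eqref{eq:cartan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
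Let \(D\in\Der_\delta(\g,M)\). Polarizing Proposition~\ref{prop:skew} gives
\(yD(x)=-xD(y)\), so that \(D([x,y])=2\delta\,xD(y)\). For \(\delta=\frac12\),
this means \(D\in\Hom_\g(\g,M)\). In general it implies
\[
2\delta\,[x,y]D(z)=D([[x,y],z])
=D\bigl([x,[y,z]]-[y,[x,z]]\bigr)=4\delta^2[x,y]D(z).
\]
For \(\delta\ne\frac12\), all these terms must vanish, so \(D\) is zero on
\([[\g,\g],\g]=\g\).

Conversely, a module homomorphism \(\g\to M\) satisfies
\eqref{eq:definition} with \(\delta=\frac12\) and is annihilated by the action
\eqref{eq:action}. The assertion for simple \(M\) is Schur's lemma for the
finite-dimensional simple module \(\g\).
\end{proof}

\begin{remark}
The reduction to \(xD(y)=-yD(x)\) and the concluding computation follow
\cite[Theorem~2.7]{JLP26}; they have precedents in the proofs of
\cite[Lemma~10]{ZZ21} and \cite[Corollary~1.2]{Zus10}. Substituting root
vectors in a cocycle identity is the method of \cite{DB09} and
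\cite[Proposition~2.6]{JLP26}. The saving here comes from combining the
substitutions of weight zero with the density argument familiar from
Chevalley's restriction theorem. Proposition~\ref{prop:skew} could also be
deduced from the known stabilizer of the \(3\)-form \(([x,y],z)\); see
\cite{DG13,Le11}.
\end{remark}

\section{The rank one case}\label{sec:rank-one}

Fix an \(\s\)-module \(M\), and put
\[
s=\frac2\delta,\qquad c=c_\delta=s(s-2),\qquad
c'=(1-2\delta)c_\delta=(s-2)(s-4),\qquad N=M^{(c)}.
\]
Then \(N\) is a submodule of \(M\), and \(c\ne0\) because \(\delta\ne1\).

\subsection{Casimir eigenvalues}

Call a basis \((e,h,f)\) of \(\s\) \emph{standard} if \([h,e]=2e\),
\([h,f]=-2f\) and \([e,f]=h\). As the standard basis varies, the elements
\(h\) span \(\s\), since the automorphisms \(\exp(\ad e)\) and \(\exp(\ad f)\)
send \(h\) to \(h-2e\) and \(h+2f\). It follows that the elements
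\(e\wedge f\) span \(\Lambda^2\s\), since the bracket \(\Lambda^2\s\to\s\) is
bijective.

In every standard basis, \(\Omega=h^2+2ef+2fe\), and in \(U(\s)\) we have
\begin{equation}\label{eq:relations}
eh=(h-2)e,\qquad fh=(h+2)f,\qquad \Omega-c=4fe+(h+s)(h-s+2).
\end{equation}
Written in such a basis, condition \eqref{eq:definition} is the system
\begin{equation}\label{eq:system}
eD(h)=(h-s)D(e),\quad fD(h)=(h+s)D(f),\quad 2eD(f)-2fD(e)=sD(h).
\end{equation}

\begin{lemma}\label{lem:casimir}
One has \(\Der_\delta(\s,M)=\Hom_\C(\s,N)^{(c')}\).
\end{lemma}
\begin{proof}
Let \(D\in\Der_\delta(\s,M)\). Identity \eqref{eq:cyclic} reads
\(2eD(f)+2fD(e)=-hD(h)\). Together with the last equation of
\eqref{eq:system}, it gives
\begin{equation}\label{eq:split}
4eD(f)=-(h-s)D(h),\qquad 4fD(e)=-(h+s)D(h).
\end{equation}
Hence
\[
4feD(h)=4f(h-s)D(e)=-(h-s+2)(h+s)D(h),
\]
that is, \(D(h)\in N\). This holds in every standard basis, so
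\(D(\s)\subseteq N\).

Now let \(D:\s\to N\) be any linear map. By \eqref{eq:action},
\[
\bigl(x\cdot(y\cdot D)\bigr)(h)
=xyD(h)-xD([y,h])-yD([x,h])+D([y,[x,h]]).
\]
Since \(\Omega\) acts by \(c\) on \(N\) and by \(8\) on \(\s\), it follows that
\((\Omega\cdot D)(h)=(c+8)D(h)-8eD(f)+8fD(e)\). As \(c+8-c'=8/\delta\), we
obtain
\begin{equation}\label{eq:defect}
(\Omega\cdot D-c'D)(h)=8\bigl(\delta^{-1}D([e,f])-eD(f)+fD(e)\bigr).
\end{equation}
The elements \(h\) span \(\s\), so the left side vanishes for all standard
bases exactly when \(\Omega\cdot D=c'D\). The elements \(e\wedge f\) span
\(\Lambda^2\s\), so the right side does so exactly when \(D\) is a
\(\delta\)-derivation.
\end{proof}

\subsection{Derivations from Casimir eigenvectors}

From now on, one standard basis is fixed.

\begin{lemma}\label{lem:formula}
For each \(m\in N\), a \(\delta\)-derivation \(D_m:\s\to M\) is defined by
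\begin{equation}\label{eq:formula}
\begin{gathered}
D_m(e)=e^2m,\qquad D_m(h)=(h-s+2)em,\\
D_m(f)=-\tfrac14(h-s+2)(h-s+4)m.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Put \(v=D_m(h)=e(h-s+4)m\). On \(N\) we have \(4fe=-(h+s)(h-s+2)\). Thus
\eqref{eq:relations} gives
\begin{align*}
ev&=(h-s)e^2m=(h-s)D_m(e),\\
fv&=fe(h-s+4)m=(h+s)D_m(f),\\
4eD_m(f)&=-(h-s)(h-s+2)em=-(h-s)v,\\
4fD_m(e)&=4fe(em)=-(h+s)v.
\end{align*}
The first two lines and the difference of the last two are the equations
\eqref{eq:system}.
\end{proof}

\begin{lemma}\label{lem:two-weights}
Let \(a\in\C\), and let \(X\) be an \(\s\)-module annihilated by
\((h-a)(h-a+2)\). Then either \(\s\) acts trivially on \(X\), or \(a=1\) and
\(X\) is a direct sum of copies of \(V(1)\).
\end{lemma}
\begin{proof}
The operator \(h\) is diagonalizable on \(X\) with eigenvalues in
\(\{a,a-2\}\), so \(e^2=f^2=0\) on \(X\). By the Poincar\'e--Birkhoff--Witt
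theorem, every vector generates a finite-dimensional submodule. By Weyl's
theorem, \(X\) is a sum, hence a direct sum, of modules \(V(n)\) with weights
in \(\{a,a-2\}\). A nontrivial summand must be \(V(1)\). It forces \(a=1\),
which excludes \(V(0)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (i) follows from Lemma~\ref{lem:casimir} and the module isomorphisms
\(\Hom_\C(\s,N)\cong\s^*\otimes N\cong V(2)\otimes N\), which are natural in
\(M\).

For (ii), we may assume \(N\ne0\) by (i). The action on \(N\) is then
nontrivial, because \(c\ne0\). If \(\Der_\delta(\s,M)=0\), then all the
\(D_m\) vanish, so \((h-s+2)(h-s+4)\) annihilates \(N\).
Lemma~\ref{lem:two-weights} with \(a=s-2\) shows that \(s=3\), that is,
\(\delta=\frac23\), and that \(N\) is a direct sum of copies of \(V(1)\).
Conversely, in that case \(V(2)\otimes N\) is a sum of finite-dimensional
modules, so the eigenvalues of \(\Omega\) on it are nonnegative. Since
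\(c'=-1\), part (i) gives \(\Der_\delta(\s,M)=0\).

In (iii), the equation \(\kappa\delta^2+4\delta-4=0\) says that \(\kappa=c\).
We have \(N=M\) if it holds and \(N=0\) otherwise, so (iii) is a special case
of (ii).
\end{proof}

\begin{remark}
Equation \eqref{eq:defect} corresponds to the middle row of the second matrix
identity in \cite[Lemma~3.1]{JLP26}. Formula \eqref{eq:formula} comes from
\cite[Corollary~4.8]{JLP26}, which parametrizes the derivations into a simple
non-weight module by vectors \(w\) in a localization. Setting \(w=em\) clears
the denominator there, and Lemma~\ref{lem:formula} shows that the result is
valid in every module. Up to a scalar, \eqref{eq:formula} is also the last
column of the matrices \(\mathrm P\) and \(\mathrm J\) in the proof of
\cite[Theorem~3.3]{JLP26}.
\end{remark}

\section{Simple coefficient modules}\label{sec:simple}

The next result is the part of \cite[Theorem~3.7]{JLP26} that describes the
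derivation module itself. That theorem also identifies
\(\Der_\delta(\s,-)\) in terms of translation functors, which we do not
discuss.

\begin{theorem}\label{thm:simple}
Let \(M\) be a simple \(\s\)-module such that \(E=\Der_\delta(\s,M)\ne0\).
Then \(E\) has a smallest nonzero submodule \(L\), which is thus its simple
essential socle. If \(\delta\ne2\), then \(E=L\). If \(\delta=2\), then
\(E/L\) is a direct sum of finitely many, possibly zero, copies of \(V(1)\).
\end{theorem}
\begin{proof}
Here \(N=M\). Put \(p(h)=(h-s)(h-s+2)\). We first check that
\begin{equation}\label{eq:two-identities}
e\cdot D_m=D_{em},\qquad p(h)\cdot D=-4D_{D(f)}\qquad(m\in M,\ D\in E).
\end{equation}
By \eqref{eq:action}, the values of \(e\cdot D\) at \(e,h,f\) are
\begin{equation}\label{eq:e-action}
eD(e),\qquad eD(h)+2D(e),\qquad eD(f)-D(h).
\end{equation}
For \(D=D_m\), the proof of Lemma~\ref{lem:formula} turns these into
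\(e^3m\), \((h-s+2)e^2m\) and \(-\frac14(h-s+4)D_m(h)\), which are the values
of \(D_{em}\). Next, by \eqref{eq:split} and \eqref{eq:system}, the values of
\(-4D_{D(f)}\) at \(e,h,f\) are
\[
e(h-s)D(h)=p(h-2)D(e),\qquad p(h)D(h),\qquad p(h+2)D(f),
\]
which are the values of \(p(h)\cdot D\).

Let \(X\) be a nonzero submodule of \(E\), and consider the subspace
\(Y=\{m\in M:D_m\in X\}\). By \eqref{eq:two-identities}, it is stable under
\(e\) and contains \(D(f)\) for all \(D\in X\). By \eqref{eq:e-action}, it then
contains \(D(h)\), and hence \(D(e)\), for all \(D\in X\). These values span a
nonzero submodule of \(M\) by \eqref{eq:action}, so \(Y=M\).

Thus the intersection \(L\) of all nonzero submodules of \(E\) contains every
\(D_m\). The proof of Theorem~\ref{thm:B}(ii) shows that \(E=0\) if all the
\(D_m\) vanish, so \(L\ne0\). By \eqref{eq:two-identities}, \(p(h)\)
annihilates \(E/L\). If \(E/L\ne0\), the action on it is nontrivial, because
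\(p(0)=c\ne0\). Lemma~\ref{lem:two-weights} then gives \(s=1\), that is,
\(\delta=2\), and shows that \(E/L\) is a direct sum of copies of \(V(1)\).

Finally, \(E/L\) is a subquotient of \(V(2)\otimes M\), which is generated by
\(V(2)\otimes m\) for any nonzero \(m\in M\). Since \(U(\s)\) is Noetherian,
\(E/L\) is finitely generated, and the direct sum is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DG13}
A.~Derdzinski and \'S.~R.~Gal,
\emph{Curvature spectra of simple Lie groups},
arXiv:1304.2801.

\bibitem{DB09}
A.~S.~Dzhumadil'daev and A.~B.~Bakirova,
\emph{Simple two-sided anti-Lie-admissible algebras},
J. Math. Sci. \textbf{161} (2009), 31--36.

\bibitem{DZ10}
A.~Dzhumadil'daev and P.~Zusmanovich,
\emph{Commutative \(2\)-cocycles on Lie algebras},
J. Algebra \textbf{324} (2010), 732--748.

\bibitem{Filippov98}
V.~T.~Filippov,
\emph{\(\delta\)-Derivations of Lie algebras},
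Siberian Math. J. \textbf{39} (1998), 1218--1230.

\bibitem{Filippov99}
V.~T.~Filippov,
\emph{\(\delta\)-Derivations of prime Lie algebras},
Siberian Math. J. \textbf{40} (1999), 174--184.

\bibitem{Hopkins96}
N.~C.~Hopkins,
\emph{Generalized derivations of nonassociative algebras},
Nova J. Math. Game Theory Algebra \textbf{5} (1996), 215--224.

\bibitem{Humphreys72}
J.~E.~Humphreys,
\emph{Introduction to Lie Algebras and Representation Theory},
Graduate Texts in Mathematics, vol.~9, Springer, 1972.

\bibitem{JLP26}
L.~Jiang, D.~Liu and Y.~Pei,
\emph{\(\delta\)-Derivations of finite-dimensional simple Lie algebras with
values in arbitrary modules},
arXiv:2611.17683.

\bibitem{Le11}
H.~V.~L\^e,
\emph{Geometric structures associated with a simple Cartan \(3\)-form},
arXiv:1103.1201.

\bibitem{LL00}
G.~F.~Leger and E.~M.~Luks,
\emph{Generalized derivations of Lie algebras},
J. Algebra \textbf{228} (2000), 165--203.

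\bibitem{Serre87}
J.-P.~Serre,
\emph{Complex Semisimple Lie Algebras},
Springer, 1987.

\bibitem{ZZ21}
A.~Zohrabi and P.~Zusmanovich,
\emph{A \(\delta\)-first Whitehead Lemma},
J. Algebra \textbf{573} (2021), 476--491.

\bibitem{Zus10}
P.~Zusmanovich,
\emph{On \(\delta\)-derivations of Lie algebras and superalgebras},
J. Algebra \textbf{324} (2010), 3470--3486.

\end{thebibliography}
\end{document}
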